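Claude

*Autonomous unpublished manuscript*

UDC 512.552.4

# A finite basis theorem for T-spaces of free associative algebras of finite rank in positive characteristic

**Abstract.** Let $K$ be an infinite field of characteristic $p>0$ and let $q$ be a power of $p$. We prove that a system of homogeneous associative polynomials in finitely many variables generates a finitely based T-space, provided that each polynomial has a variable whose degree is not divisible by $q$. Kemer's solution of the local Specht problem is a consequence. The restriction is sharp: we find all sets of multidegrees that force the finite basis property. For the free algebra of rank 2, $p\ge5$ and $n\ge3$, we also prove that the factor $T^{(n)}/T^{(n+1)}$ contains an infinitely based T-space if and only if, for some $k\ge1$, we have $p^k-p^{k-1}+2\le n\le 2p^k$ and $n\ne p^k-p^{k-1}+3$.

Bibliography: 25 titles.

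*Keywords:* T-space, finite basis property, local Specht problem, generic matrices, Lie nilpotency, Cartier operator.

## Introduction

We work with associative algebras over an infinite field $K$ of characteristic $p>0$. The values $p=2,3$ are excluded only in §5. The notation is as follows:

$F=F_r$ is the free algebra without 1 on $x_1,\dots,x_r$, where $2\le r<\infty$, and $F^\#=K\oplus F$;

$[A,B]$ is the linear span of the commutators $[a,b]$ with $a\in A$, $b\in B$;

$T^{(n)}$ is the T-ideal generated by $[x_1,\dots,x_n]$;

$q$ is a fixed power of $p$;

$U^{[q]}$ is the sum of those components of a $\mathbb Z^r$-graded space $U$ whose multidegrees lie outside $q\mathbb Z^r$.

A *T-space* is a subspace of $F$ invariant under all endomorphisms. A system of polynomials is *finitely based* if some finite subsystem generates the same T-space. "Homogeneous" means homogeneous in each variable.

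In characteristic 0, A. R. Kemer [1] proved that T-ideals are finitely based. A. V. Grishin [3] proved the same for T-spaces modulo a Capelli identity, and V. V. Shchigolev [4] did so for all T-spaces.

In characteristic $p$ there are infinitely based T-ideals [5]–[7], but by Kemer's local theorem [2] they require infinitely many variables. For T-spaces even the local statement fails. Shchigolev [8] showed that the system
$$[x,y]\,x^{p^s-1}y^{p^s-1},\qquad s=1,2,\dots,\tag{0.1}$$
is not finitely based. The positive results on T-spaces in characteristic $p$ known to us concern special systems or special varieties (see [9]–[13]).

In particular, Grishin proposed to study the T-spaces in the factors $T^{(n)}/T^{(n+1)}$ of the free algebra of rank 2, and treated $n=3$ in [12]. S. V. Pchelintsev [13] described the T-spaces in $T^{(2)}/T^{(3)}$ and proved that those in $T^{(3)}/T^{(n)}$ are finitely based when $p\ge n$. His paper is our starting point.

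The multidegrees in (0.1) tend to zero $p$-adically. Our main result says that this must happen in every counterexample in finitely many variables:

*Every subset of $F^{[q]}$ is finitely based.*

No identity is imposed, and the rank and the prime $p$ are arbitrary. There are five sections.

In §1 the problem is reduced to relatively free PI-algebras.

In §2 we attach to a polynomial its symbols, which are the leading terms of its Taylor expansion at a generic point of a semisimple algebra. The main step is Lemma 2.5, which shows that substitutions alone multiply symbols by a large set of matrix invariants. Adjoining traces is a classical idea of Yu. P. Razmyslov and Kemer. The Artin–Rees lemma and graphs of Peirce components occur in the work of A. Ya. Belov and his coauthors on T-ideals [14], [15].

In §3 we prove the main result (Theorem 2) and deduce Kemer's local theorem. Kemer's structure theory of T-ideals is not used.

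In §4 we find all sets of multidegrees on which every system is finitely based (Theorem 3).

In §5 we settle the finite basis question for all the factors $T^{(n)}/T^{(n+1)}$ in rank 2 when $p\ge5$ (Theorem 4). For a fixed $p$, both answers occur infinitely often.

Since $K$ is infinite, T-spaces are graded and remain T-spaces after an extension of the field. All our counterexamples are defined over the prime field. We therefore assume in the proofs that *$K$ is algebraically closed*.

## 1. Reduction to algebras with a polynomial identity

### 1.1. T-modules

By a *T-module* we mean a vector space $M$ with a polynomial action of the monoid $\operatorname{End}F$. That is, for each commutative $K$-algebra $\Lambda$, the endomorphisms of the $\Lambda$-algebra $\Lambda\otimes F$ act linearly on $\Lambda\otimes M$, naturally in $\Lambda$. The substitutions $x_l\mapsto t_lx_l$ define a grading of $M$.

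A *submodule* is a subspace $U$ invariant under $\operatorname{End}F$. Comparing coefficients shows that $\Lambda\otimes U$ is then invariant under all endomorphisms of $\Lambda\otimes F$. In particular, a T-space is invariant under derivations, and so it is a Lie ideal.

**Definition.** A T-module is *$q$-Noetherian* if, for every chain of submodules $U_1\subseteq U_2\subseteq\cdots$, the chain $U_1^{[q]}\subseteq U_2^{[q]}\subseteq\cdots$ stabilizes.

The functor $U\mapsto U^{[q]}$ is exact. Hence this property passes to submodules, quotients and extensions.

**Lemma 1.1.** *Let $\beta\colon M\times M'\to M''$ be an equivariant bilinear map of T-modules, and let $U\subseteq M''$ be a submodule. Then $\{a\in M:\beta(a,M')\subseteq U\}$ is a submodule.*

*Proof.* Let $a$ belong to this set and let $\varphi\in\operatorname{End}F$. Put $\varphi_t(x_l)=x_l+t(\varphi(x_l)-x_l)$. Over $\Lambda=K[t]/(t^m)$ this is an automorphism. So for $b\in M'$,
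$$\beta(\varphi_ta,b)=\varphi_t\,\beta(a,\varphi_t^{-1}b)\in\Lambda\otimes U.$$
As $m$ is arbitrary, the polynomial $\beta(\varphi_ta,b)\in M''[t]$ has all its coefficients in $U$. Now put $t=1$. ∎

Taking $M'=F^\#\otimes F^\#$, we see that *the largest ideal contained in a T-space is a T-ideal*.

### 1.2. Lie ideals and cyclic words

The next proof is Herstein's argument on Lie ideals [16].

**Lemma 1.2.** *Every nonzero T-space $U\subseteq F$ contains $[I,F]$ for some nonzero T-ideal $I$.*

*Proof.* The set $W=\{a\in F:[a,F]\subseteq U\}$ contains $U$ and is a T-space by Lemma 1.1. It is a subalgebra, because $[ab,c]=[a,bc]+[b,ca]$.

Let $0\ne a\in U$. Since $a^p$ is not central, $(\operatorname{ad}a)^2\ne0$. So there is $b\in[a,F]\subseteq W$ with $[a,b]\ne0$. For $u,v\in F^\#$ we have
$$[a,b]u=[a,bu]-b[a,u]\in W,\qquad v[a,b]u=[v,[a,b]u]+[a,b]uv\in W.$$
Thus the largest ideal $I$ contained in $W$ is nonzero. ∎

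**Lemma 1.3.** *For every T-ideal $I$ we have $(I^{2q+2}\cap[F,F])^{[q]}\subseteq[I,F]$.*

*Proof.* Fix a variable $x$ and a number $m$ not divisible by $q$. Write $m=\pi m'$, where $\pi<q$ is a power of $p$ and $p\nmid m'$. Let $V_m$ be the span of the words that begin with $x$ and have degree $m$ in $x$.

For a word of degree $m$ in $x$ and $0\le j<m$, let $\tau_j$ be the rotation that brings the $(j+1)$-th occurrence of $x$ to the front. Then $\tau_j=\tau^j\tau_0$, where $\tau$ is the restriction of $\tau_{1\bmod m}$ to $V_m$, and $\tau^m=1$. For $f$ of degree $m$ in $x$ and $N\ge2$,
$$f\in I^N\ \Longrightarrow\ \tau_jf\in I^{N-1},\quad f-\tau_jf\in[I,F].\tag{1.1}$$
Indeed, let $f=a_1\cdots a_N$ with homogeneous $a_i\in I$. The $(j+1)$-th occurrence of $x$ always falls in the same factor. Expanding only this factor into words gives $f=\sum uv$ and $\tau_jf=\sum vu$. The other $N-1$ factors stay intact, and in each term $u$ or $v$ lies in $I$.

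Now let $f\in I^{2q+2}\cap[F,F]$ have degree $m$ in $x$. Put
$$\varepsilon=\frac1{m'}\sum_{j=0}^{m'-1}\tau^{j\pi},\qquad \sigma=\tau^{m'},\qquad g=\varepsilon\tau_0f.$$
By (1.1), $g\in I^{2q+1}$ and $f-g\in[I,F]$. Since $f\in[F,F]$, we have $\tau_0f\in(1-\tau)V_m$. Also $\varepsilon\tau=\varepsilon\sigma^j$ for some $j$, as $\pi$ and $m'$ are coprime. Hence $g\in(1-\sigma)V_m$.

The operator $\sigma$ permutes the factors of $V_m=V_{m'}^{\otimes\pi}$ cyclically. Let $\theta$ be a linear projection of $V_{m'}$ with kernel $V_{m'}\cap I^2$. We claim that $\theta^{\otimes\pi}g=0$.

Write $g$ as a sum of products of $2q+1$ homogeneous elements of $I$. In each product, expand the first factor and discard the words that do not begin with $x$; this does not change the sum. Then cut the product into $\pi$ pieces from $V_{m'}$, expanding the factors in which the cuts fall. At most $\pi$ factors have been expanded, so more than $\pi$ are intact. Two of these lie in the same piece, which proves the claim.

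The operator $1-\theta^{\otimes\pi}$ commutes with $\sigma$, fixes $g$, and has image in $I^2$. Hence $g\in(1-\sigma)(V_m\cap I^2)$. By (1.1), $g\in[I,F]$. ∎

**Lemma 1.4.** *If $F/I$ is $q$-Noetherian for every nonzero T-ideal $I$, then $F$ is $q$-Noetherian.*

*Proof.* First consider $\bar F=F/[F,F]$, which has the cyclic words as a basis. The map $a\mapsto a^p$ induces a semilinear map $\Phi\colon\bar F\to\bar F$. It is injective and commutes with endomorphisms.

Suppose a T-space $U\supseteq[F,F]$ contains an element $f$ whose class is not in $\Phi\bar F$. For a word $w$ put $\partial_lw=\sum_{w=ax_lb}ba$. The element $\sum_lx_l\partial_lw$ is the sum of all rotations of $w$, and it is nonzero unless $w$ is a $p$-th power. Distinct cyclic words have no common rotations. Therefore $\partial_lf\ne0$ for some $l$.

The derivation that sends $x_l$ to $u\in F$ and the other variables to 0 takes $f$ to $u\,\partial_lf$ modulo $[F,F]$. Hence $U$ contains the ideal $F(\partial_lf)F^\#$, and so it contains a nonzero T-ideal.

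Thus the quotient of $\bar F/\Phi\bar F$ by any nonzero submodule is $q$-Noetherian, and so $\bar F/\Phi\bar F$ itself is $q$-Noetherian. The map $\Phi^j$ identifies its submodules with those of $\Phi^j\bar F/\Phi^{j+1}\bar F$ and multiplies multidegrees by $p^j$. So these factors are also $q$-Noetherian. Since $(\Phi^j\bar F)^{[q]}=0$ for $p^j=q$, the module $\bar F$ is $q$-Noetherian.

By Lemma 1.2 it remains to treat $[F,F]/[I,F]$ for $I\ne0$. By Lemma 1.3, the image $M$ of $I^{2q+2}\cap[F,F]$ in this module has $M^{[q]}=0$. The quotient by $M$ is a subquotient of $F/I^{2q+2}$. ∎

## 2. Symbols of polynomials

### 2.1. The notion of a symbol

Let $S=S_1\oplus\dots\oplus S_\kappa$, where $S_i=M_{n_i}(K)$ has unit $e_i$. Write $S^\#=S_0\oplus S$, where $S_0=Ke_0$ and $e_0=1-e_1-\dots-e_\kappa$. Let $P$ be the algebra of polynomial functions on $S^r$. Let $\xi=(\xi_1,\dots,\xi_r)$ be the generic point of $S^r$, so that $\xi_l\in P\otimes S$, and let $\xi^{(i)}$ be its $i$-th block.

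Let $B$ be the free product of the unital algebras $S^\#$ and $K\langle y_1,\dots,y_r\rangle$. Its component $B_k$ of degree $k$ in the $y_l$ is spanned by the products
$$s_0y_{l_1}s_1\cdots y_{l_k}s_k,\qquad s_a\in S_{i_a}.$$
Such a product defines a connected directed graph $\Gamma$ with vertex set $\{i_0,\dots,i_k\}$ and $k$ edges $(i_{a-1},i_a)$, counted with multiplicity. This gives a finite decomposition $B_k=\bigoplus_\Gamma B_\Gamma$.

Let $I_k(S)$ be the set of $f\in F$ such that $f(\xi+y)\in P\otimes B$ has no terms of degree less than $k$. For $k\ge1$, its elements vanish on every algebra $S\oplus N$ in which $N$ is an ideal with $N^k=0$. Conversely, a polynomial that vanishes on all these algebras lies in $I_k(S)$. So $I_k(S)$ is a T-ideal. We have $I_0(S)=F$, and $I_1(S)$ is the ideal of identities of $S$.

For $f\in I_k(S)$ and a graph $\Gamma$ with $k$ edges, the *symbol* $f_\Gamma$ is the component of $f(\xi+y)$ in $P\otimes B_\Gamma$. Let $J_\Gamma$ be the space of all such symbols.

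For $h\in P\otimes F^\#$, let $h'\in P\otimes B_1$ be the linear term of $h(\xi+y)$. If $f\in I_k(S)$ and $h_1,\dots,h_r\in P\otimes F$, then
$$f(h_1,\dots,h_r)_\Gamma=f_\Gamma\big|_{\xi_l\mapsto h_l(\xi),\ y_l\mapsto h_l'},\tag{2.1}$$
where symbols are extended $P$-linearly. Indeed, the higher terms of $h_l(\xi+y)$ contribute only in degrees above $k$. The graph is preserved because $e_ih_l'e_j\in P\otimes\sum_aS_iy_aS_j$.

The substitutions in (2.1) make $P$ and $P\otimes B_\Gamma$ into T-modules, and multiplication by $P$ is equivariant. We obtain an embedding of T-modules
$$I_k(S)/I_{k+1}(S)\hookrightarrow\bigoplus_\Gamma J_\Gamma.\tag{2.2}$$

The group $G=\prod GL_{n_i}(K)$ acts on $S$ by conjugation. It therefore acts on $P$, and on $B$ with the $y_l$ fixed. Put $C=P^G$. Clearly $J_\Gamma\subseteq(P\otimes B_\Gamma)^G$.

### 2.2. Preliminary lemmas

We use the following theorem of Nagata and Haboush (see [18, Appendix to Chapter 1]). If a reductive group $G$ acts rationally on a finitely generated commutative algebra $Q$, then $Q^G$ is finitely generated and $\operatorname{Spec}Q\to\operatorname{Spec}Q^G$ is surjective. If $M$ is a finite $Q$-module with a compatible rational action, then $M^G$ is finite over $Q^G$; to see this, apply the theorem to $Q\oplus M$.

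In the first lemma $S=M_n(K)$. Let $A_n=F(\xi)$ be the algebra of generic matrices and $C_n$ the algebra of invariants. Let $E_n$ be the span of the elements $\det(a(\xi))^n$, $a\in F^\#$. It is a subalgebra and a submodule of $C_n$.

**Lemma 2.1.** a) *$C_n$ is a finite $E_n$-module.*

b) *There is $g_n\in F$ such that $g_n(\xi)$ is a nonconstant scalar $\zeta_n\in C_n$ and $\zeta_nE_n\subseteq A_n$. The polynomial $g_n$ vanishes on matrices of order less than $n$.*

*Proof.* a) For each nonempty word $w$, the algebra $E_n$ contains the coefficients of $\det(t-w(\xi))^n$. So at a common zero of the homogeneous elements of $E_n$ of positive degree, all words are nilpotent. By Levitzki's theorem the matrices are then simultaneously strictly triangularizable, and all homogeneous invariants of positive degree vanish at this point. The quotient map is surjective, so these elements of $E_n$ generate an ideal of finite codimension in $C_n$. Apply the graded Nakayama lemma.

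b) By Razmyslov's theorem [17, §1.4], $M_n$ has a multilinear central polynomial $g(u_1,\dots,u_{n^2};v_1,\dots)$ that is not an identity and is alternating in the $u_i$. Replacing every $u_i$ by $au_i$ multiplies its value by $\det(a)^n$. Since $r\ge2$, the algebra $A_n$ spans the matrix algebra over the fraction field of $P$. Hence $g$ has a nonzero value $g_n(\xi)$ on $A_n$, and $\zeta_nE_n\subseteq A_n$.

Finally, $g_n$ has no constant term. So $\zeta_n$ is nonconstant, and the scalar values of $g_n$ on the corner subalgebra $M_{n-1}$ are zero. ∎

We return to an arbitrary $S$.

**Lemma 2.2.** *Let $D\subseteq C$ be a subalgebra over which $C$ is finite, and let $\mathfrak c$ be an ideal of $D$. Put $M=P\otimes B_\Gamma$. Then every $D$-submodule $L\subseteq M^G$ is finitely generated, and $L\cap\mathfrak c^NM\subseteq\mathfrak cL$ for some $N$.*

*Proof.* By the Artin–Tate lemma, $D$ is finitely generated. The first assertion follows, since $M^G$ is finite over $C$.

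Let $c_1,\dots,c_m$ generate $\mathfrak c$. Then $\bigoplus_N\mathfrak c^NM$ is a finite module over $P[t_1,\dots,t_m]$, where $t_i$ multiplies by $c_i$ and raises $N$ by one. Its invariants form a finite module over $C[t_1,\dots,t_m]$, hence over $D[t_1,\dots,t_m]$. So the submodule $\bigoplus_N(L\cap\mathfrak c^NM)$ is finitely generated. Take $N$ larger than the degrees of its generators. ∎

The next lemma is a case of a theorem of Eisenbud and Hochster [19].

**Lemma 2.3.** *For a finitely generated commutative algebra $Q$ there is $a$ such that $\bigcap\mathfrak n^a=0$, where $\mathfrak n$ runs over the maximal ideals.*

*Proof.* By primary decomposition we may assume that the zero ideal is primary. Then $Q$ is finite and torsion-free over a polynomial subalgebra $Q_0$. It becomes free, of some rank $a$, after one element of $Q_0$ is inverted. So each nonzero element of $Q$ survives in some fibre $Q/\mathfrak n_0Q$ of dimension $a$. This fibre is a product of local algebras whose maximal ideals have zero $a$-th power. ∎

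**Lemma 2.4.** *Let $S\ne0$, let $\mathfrak c\subseteq P$ be a nonzero submodule, and let $\Gamma$ have $k$ edges. For every $N$ there is $k'$ such that*
$$f\in I_k(S)\cap\bigcap_{\dim S'<\dim S}I_{k'}(S')\ \Longrightarrow\ f_\Gamma\in\mathfrak c^NP\otimes B_\Gamma.$$
*Here $S'$ runs over the finitely many semisimple algebras of smaller dimension, including 0.*

*Proof.* Choose $a$ by Lemma 2.3 for $Q=P/\mathfrak c^NP$, and put $k'=(a+k)\dim S$. It suffices to prove that $f_\Gamma\in\mathfrak n^a\otimes B_\Gamma$ whenever $\mathfrak n$ is the maximal ideal of a zero $\rho\in S^r$ of $\mathfrak c$.

The tuple $\rho$ generates a proper subalgebra of $S$. Otherwise every point of $S^r$ would arise from $\rho$ by a substitution, and the invariant space $\mathfrak c$ would vanish identically.

Let $A$ be the algebra generated by the elements $\xi_l+y_l$ in the finite-dimensional algebra $(P/\mathfrak n^a)\otimes(B/B_{>k})$. It maps onto the subalgebra generated by $\rho$, and the $(a+k)$-th power of the kernel is zero. By Wedderburn's theorem $A=S'\oplus\operatorname{rad}A$, where $\dim S'<\dim S$ and $(\operatorname{rad}A)^{k'}=0$. Hence $f$ vanishes on $A$, as required. ∎

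### 2.3. The multiplication lemma

**Lemma 2.5.** *Let $\kappa\ge1$, and let $\Gamma$ contain all the vertices $1,\dots,\kappa$. Then there are a subalgebra $D\subseteq C$, over which $C$ is finite, and a nonzero ideal $\mathfrak c$ of $D$, invariant under $\operatorname{End}F$, such that*
$$\mathfrak c\,U^{[q]}\subseteq U\quad\text{for every submodule }U\subseteq J_\Gamma.$$

*Proof.* **Case 1: $\Gamma$ has one vertex.** Then $S=M_n(K)$. The set
$$\mathfrak c_0=\{c\in E_n:cE_n\subseteq A_n\}$$
is an ideal of $E_n$, and it is invariant by Lemma 1.1. It contains $\zeta_n^{n^2}=\det(g_n(\xi))^n$. Put $D=\{a^q:a\in E_n\}$ and $\mathfrak c=\{c^q:c\in\mathfrak c_0\}$. By Lemma 2.1, $C$ is integral over $D$, hence finite.

Let $f\in I_k(S)$ be homogeneous, with $f_\Gamma\in U$ and with degree $m$ in $x_l$ not divisible by $q$. Let $\pi<q$ be the largest power of $p$ dividing $m$. Given $c\in\mathfrak c_0$, choose $z\in F$ with $z(\xi)=ce_1$. Replace $x_l$ by
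$$h_l=x_l+t\,z^{q/\pi}x_l,\qquad t\in K,$$
and keep the other variables.

Since $p$ divides $q/\pi$, we have $e_1(z^{q/\pi})'e_1=0$. Therefore
$$h_l(\xi)=(1+tc^{q/\pi})\,\xi_l,\qquad e_1h_l'e_1=(1+tc^{q/\pi})\,e_1y_le_1.$$
The symbol $f_\Gamma$ has degree $m$ in $\xi_l$ and $y_l$ together, and it involves $y_l$ only through $e_1y_le_1$. By (2.1), $(1+tc^{q/\pi})^mf_\Gamma\in U$. The coefficient of $t^\pi$ is $\binom m\pi c^qf_\Gamma$, and $\binom m\pi\ne0$ in $K$. Hence $c^qf_\Gamma\in U$.

**Case 2: $\Gamma$ has at least two vertices.** Here no restriction on degrees is needed. Put
$$R=\{c\in C:\ cU\subseteq U\text{ for all submodules }U\subseteq J_\Gamma\}.$$
This is a subalgebra, and it is invariant by Lemma 1.1. Let $\mathcal K$ be its fraction field. Let $Z$ be the algebra of those elements of $R\cdot F^\#(\xi)$ that have the form $z=\sum_{i=0}^\kappa z_ie_i$ with $z_i\in C$.

*Step 1.* We show that for $z\in Z$ and finitely many $u_a,v_a\in Z$,
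$$\prod_{(i,j)\in\Gamma}\Big(1+t\,(z_i-z_j)\sum_au_{a,i}v_{a,j}\Big)\in R[t],\tag{2.3}$$
where the product is over the edges of $\Gamma$.

Lift these elements to $\hat z,\hat u_a,\hat v_a\in R\otimes F^\#$. For $t\in K$ and all $l$, put
$$h_l=x_l+t\sum_a\hat u_a[\hat z,x_l]\hat v_a.$$
The elements of $Z$ commute with $\xi_l$. Hence $h_l(\xi)=\xi_l$ and $h_l'=\tilde y_l+[w,\xi_l]$, where
$$\tilde y_l=y_l+t\sum_au_a[z,y_l]v_a,\qquad w=t\sum_au_a\hat z'v_a\in P\otimes B_1.$$

Work modulo $B_{>k}$, where $1+w$ is invertible. The elements $h_l(\xi+y)$ and $(1+w)(\xi_l+\tilde y_l)(1+w)^{-1}$ agree in degrees 0 and 1. So a polynomial $f\in I_k(S)$ takes the same value on these two tuples. Conjugation by $1+w$ does not change a term of degree $k$, so this value is $f(\xi+\tilde y)$.

Now $e_i\tilde y_le_j$ equals $e_iy_le_j$ times the factor of (2.3) that belongs to $(i,j)$. So $f(h)_\Gamma$ is $f_\Gamma$ times the product (2.3). On the other hand, $f(h)$ is an $R$-linear combination of elements of the T-space generated by $f$. If $f_\Gamma\in U$, it follows that $f(h)_\Gamma\in RU=U$. Thus the product lies in $R$ for all $t\in K$, and (2.3) follows.

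*Step 2.* By (2.3), the elements $z_i-z_j$ and $z_i(z_i-z_j)$ are algebraic over $\mathcal K$ for every edge $(i,j)$. Since $\Gamma$ is connected, we obtain:

(∗) *If $z\in Z$ and the coordinates $z_i$ at the vertices of $\Gamma$ are not all equal, then they are all algebraic over $\mathcal K$.*

For $n\in\{n_1,\dots,n_\kappa\}$, let $\varepsilon_n$ be the sum of those $e_i$, $i\ge1$, with $n_i=n$. We show by descending induction on $n$ that $\varepsilon_n\in\mathcal KZ$.

By Lemma 2.1 and the induction hypothesis, the element
$$z=\Big(1-\sum_{m>n}\varepsilon_m\Big)g_n(\xi)=\sum_{i\ge1,\ n_i=n}\zeta_n(\xi^{(i)})\,e_i$$
lies in $\mathcal KZ$. Its nonzero coordinates are nonconstant polynomials in disjoint sets of variables, so they are distinct. After clearing a denominator, (∗) shows that they are algebraic over $\mathcal K$. Choose $\mu\in\mathcal K[t]$ that vanishes at all of them and has $\mu(0)=1$. Then $\varepsilon_n=1-\mu(z)\in\mathcal KZ$.

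*Step 3.* Choose $0\ne b\in R$ with $b\varepsilon_n\in Z$ for all $n$. Then also $be_0\in Z$. Let $E$ be the algebra of all elements
$$\alpha=\lambda e_0+\sum_{i\ge1}a_{n_i}(\xi^{(i)})\,e_i,\qquad \lambda\in K,\quad a_n\in E_n,$$
and put
$$z=b\Big(e_0+\sum_{i\ge1}\zeta_{n_i}(\xi^{(i)})\,e_i\Big).$$
The coordinates of $z$ are nonzero and distinct. Lemma 2.1 b) gives $zE\subseteq Z$.

For $\beta=\sum_a\alpha_a\otimes\tilde\alpha_a\in E\otimes E$, put $\beta_{ij}=\sum_a\alpha_{a,i}\tilde\alpha_{a,j}$. Let $\prod'$ denote the product over the edges of $\Gamma$ that are not loops. Define $D$ as the span of all the elements $\prod'\beta_{ij}$. These elements form a multiplicative set that is invariant under substitutions. So $D$ is a subalgebra and a submodule of $C$.

We have $\prod'(t-\beta_{ij})\in D$ for all $t\in K$. Hence $\beta_{ij}$ is integral over $D$ for every edge $(i,j)$ that is not a loop. Every vertex is an end of such an edge. Taking $\beta=\alpha\otimes1$ or $1\otimes\alpha$, we see that all coordinates of elements of $E$ are integral over $D$. By Lemma 2.1 a), the algebra $C=\bigotimes_iC_{n_i}$ is integral over $D$, hence finite.

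Now put $u_a=z\alpha_a$ and $v_a=z\tilde\alpha_a$ in (2.3). Take the coefficient of $t^\nu$, where $\nu$ is the number of edges that are not loops. We get
$$cD\subseteq R,\qquad\text{where}\quad c={\prod}'z_iz_j(z_i-z_j)\ne0.$$
In particular $c\in R$, so $c^jD\subseteq R$ for all $j\ge1$. Since $C$ is a domain, $c$ satisfies a monic equation over $D$ with constant term $d_0\ne0$. Then $d_0D\subseteq R$.

Thus $\mathfrak c=\{a\in D:aD\subseteq R\}$ is a nonzero ideal of $D$ contained in $R$. It is invariant by Lemma 1.1. ∎

## 3. The finite basis theorem

### 3.1. Relatively free PI-algebras

**Theorem 1.** *For every nonzero T-ideal $I$ of $F$, the T-module $F/I$ is $q$-Noetherian.*

*Proof.* The radical of a finitely generated PI-algebra over a field is nilpotent (the Razmyslov–Kemer–Braun theorem [20]). A PI-algebra with nilpotent radical satisfies all identities of some matrix algebra (Lewin [21]). Hence $I\supseteq I_1(M_n(K))$ for some $n$.

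It therefore suffices to prove that $F/I_k(S)$ is $q$-Noetherian for all $S$ and $k$. We use induction on $\dim S$. If $S=0$, the algebra $F/I_k(S)$ is finite-dimensional. Let $S\ne0$. By (2.2), it is enough to treat each $J_\Gamma$. Let $\Gamma$ have $k$ edges.

Suppose that $\Gamma$ misses a vertex $i\ge1$, and put $S'=S/S_i$. Then $I_k(S)\subseteq I_k(S')$, and $f_\Gamma$ is the same whether it is computed for $S$ or for $S'$. So $J_\Gamma$ is a subquotient of $F/I_{k+1}(S')$, and the induction hypothesis applies.

Otherwise take $D$ and $\mathfrak c$ from Lemma 2.5. Let $U_1\subseteq U_2\subseteq\cdots$ be submodules of $J_\Gamma$, and put $L=\sum_iDU_i^{[q]}$. By Lemmas 2.2 and 2.5 there are $j$ and $N$ such that $L=DU_j^{[q]}$ and
$$L\cap(\mathfrak c^NP\otimes B_\Gamma)\subseteq\mathfrak cL=\mathfrak c\,U_j^{[q]}\subseteq U_j.\tag{3.1}$$

Choose $k'$ by Lemma 2.4 and put $I'=\bigcap_{\dim S'<\dim S}I_{k'}(S')$. Let $J'\subseteq J_\Gamma$ be the image of $I_k(S)\cap I'$. By Lemma 2.4 and (3.1), $(U_i\cap J')^{[q]}\subseteq U_j$ for all $i$. So the chain $(U_i\cap J')^{[q]}$ stabilizes.

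The module $J_\Gamma/J'$ is a subquotient of $F/I'$, which embeds in the finite sum $\bigoplus F/I_{k'}(S')$. By induction it is $q$-Noetherian. Hence the chain $U_i^{[q]}$ stabilizes. ∎

### 3.2. Arbitrary T-spaces

**Theorem 2.** *The free algebra $F_r$ is $q$-Noetherian for every $r$ and every power $q$ of $p$. In particular, a system of homogeneous polynomials in finitely many variables is finitely based if each of its members has a variable whose degree is not divisible by $q$.*

*Proof.* The first assertion follows from Theorem 1 and Lemma 1.4.

If a subset of $F^{[q]}$ were not finitely based, we could choose $f_1,f_2,\dots$ in it so that $f_{i+1}$ is not in the T-space $U_i$ generated by $f_1,\dots,f_i$. The chain $U_i^{[q]}$ would then increase strictly. ∎

Substitutions with constant terms can only enlarge a T-space, so the theorem also holds for algebras with 1.

**Corollary 1.** *A T-space $U\subseteq F_r$ is finitely based if and only if it is generated by $U^{[q]}$ for some power $q$ of $p$.*

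Sufficiency is Theorem 2. For necessity, take $q$ larger than the degrees of finitely many homogeneous generators.

**Corollary 2** (Kemer [2]). *Every T-ideal $I$ of $F_r$ is finitely generated as a T-ideal.*

*Proof.* By Theorem 2, the system $\{fx_{r+1}:f\in I\}$ in $F_{r+1}$ has a finite basis $f_1x_{r+1},\dots,f_mx_{r+1}$. So for $f\in I$, the element $fx_{r+1}$ is a linear combination of products $\varphi(f_i)\varphi(x_{r+1})$ with $\varphi\in\operatorname{End}F_{r+1}$.

Retain only the words in which $x_{r+1}$ occurs once, in the last place. Since $\varphi(x_{r+1})$ has no constant term, this occurrence comes from the second factor. We find that $f$ lies in the right ideal generated by the values of $f_1,\dots,f_m$ on $F_r$. ∎

**Remark.** The number of variables in Theorem 2 must be finite. Shchigolev [8] also constructed infinitely based systems of bounded degree in each variable.

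## 4. Sets of multidegrees with the finite basis property

### 4.1. The Cartier operator

Let $\mathcal O=K[x_1,\dots,x_r]$. Let $\Omega^i$ be the module of polynomial $i$-forms, and let $H^i$ be the cohomology of the de Rham complex. Cartier's theorem [22, Theorem 7.2] states that the formula
$$\gamma(a\,db_1\wedge\dots\wedge db_i)=a^p(b_1\cdots b_i)^{p-1}\,db_1\wedge\dots\wedge db_i$$
defines a semilinear bijection $\gamma\colon\Omega^i\to H^i$. By the formula, $\gamma$ commutes with all endomorphisms of $\mathcal O$.

Consider the standard chain of invariant subspaces $\mathcal B_0\subseteq\mathcal B_1\subseteq\cdots$ of $\Omega^2$, defined by
$$\mathcal B_0=0,\qquad \mathcal B_{s+1}/d\Omega^1=\gamma(\mathcal B_s).$$

**Lemma 4.1.** *Let $\mathbf m\in\mathbb Z_{\ge0}^r$ have at least two nonzero coordinates, and let $p^s$ be the largest power of $p$ dividing $\mathbf m$. Then $\mathcal B_{s+1}\setminus\mathcal B_s$ contains a form of multidegree $\mathbf m$.*

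*Proof.* Write $\mathbf m=p^s\mathbf n$, and choose $i\ne j$ with $p\nmid n_i$ and $n_j>0$. Put
$$\omega_a=x^{p^a\mathbf n}\sum_ln_l\,\frac{dx_l}{x_l}\wedge\frac{dx_j}{x_j},\qquad a\ge0.$$
These are nonzero polynomial forms. We have $\omega_0=d(x^{\mathbf n}dx_j/x_j)$, and $\gamma(\omega_a)$ is the class of $\omega_{a+1}$. Since $\gamma$ is injective, induction gives $\omega_a\in\mathcal B_{a+1}\setminus\mathcal B_a$. ∎

### 4.2. The criterion

**Theorem 3.** *For a set $\Delta\subseteq\mathbb Z_{\ge0}^r\setminus\{0\}$ the following conditions are equivalent:*

a) *every system of homogeneous polynomials with multidegrees in $\Delta$ is finitely based;*

b) *some power $q$ of $p$ divides no vector of $\Delta$ that has at least two nonzero coordinates.*

*Proof.* Assume b). By Theorem 2 it remains to treat a system of powers $x^m$ of one variable. Choose a member $x^m$ for which the largest power $\pi$ of $p$ dividing $m$ is minimal. The coefficient of $t^\pi$ in $(x+tx^{j+1})^m$ is a nonzero multiple of $x^{m+j\pi}$. So all members of larger degree follow from $x^m$.

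For the converse we use the familiar map from commutators to forms (cf. [23]):
$$\chi\colon T^{(2)}\to\Omega^2,\qquad u[a,b]v\mapsto \bar u\bar v\,d\bar a\wedge d\bar b,$$
where the bar denotes the image in $\mathcal O$. To see that it is well defined, give $\mathcal O\oplus(\Omega^1\otimes_{\mathcal O}\Omega^1)$ the associative product
$$(a,\alpha)(b,\beta)=(ab,\ a\beta+b\alpha+da\otimes db),$$
and map $x_l$ to $(x_l,0)$. Then $u[a,b]v$ goes to $\bar u\bar v(d\bar a\otimes d\bar b-d\bar b\otimes d\bar a)$.

The map $\chi$ is surjective, preserves multidegrees, and commutes with substitutions, including those with constant terms. If b) fails, Lemma 4.1 gives a system with multidegrees in $\Delta$ that lies in the union of the increasing T-spaces $\chi^{-1}(\mathcal B_s)$, but in none of them. This system is not finitely based. ∎

For $\mathbf m=(p^s,p^s)$ this construction gives Shchigolev's system (0.1).

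## 5. T-spaces in the factors $T^{(n)}/T^{(n+1)}$ of the algebra of rank 2

In this section we adopt the conventions of [13]: $p\ge5$, the algebra is $F_2^\#=K\langle x,y\rangle$, and substitutions may have constant terms. A module is *Noetherian* if it satisfies the ascending chain condition on subspaces invariant under these substitutions. Put
$$m_k=p^k-p^{k-1}+1,\qquad k\ge1.$$

### 5.1. Lemmas on tensor fields

Let $\mathcal O=K[x,y]$ and $V=\langle dx,dy\rangle$. For a finite-dimensional polynomial $GL(V)$-module $W$, put $\mathcal F(W)=\mathcal O\otimes W$. A substitution acts on $\mathcal O$ as usual and on $W$ through its Jacobian matrix. The functor $\mathcal F$ is exact, and $\mathcal F(\Lambda^iV)=\Omega^i$.

Let $L(\lambda)$ be the simple module of highest weight $\lambda=(\lambda_1,\lambda_2)$, where $\lambda_1\ge\lambda_2\ge0$, and put $|\lambda|=\lambda_1+\lambda_2$. Call $\lambda$ *bad* if $\mathcal F(L(\lambda))$ is not Noetherian. By Lemma 4.1, the weight $(1,1)$ is bad.

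Write $\lambda=\lambda^0+p\mu$, where $\lambda^0=(a+b,b)$ and $0\le a,b<p$. By Steinberg's tensor product theorem [25, II.3.17],
$$L(\lambda)=L(\lambda^0)\otimes L(\mu)^{\mathrm{Fr}},\qquad L(\lambda^0)=S^aV\otimes{\det}^b,$$
where Fr denotes the Frobenius twist. Put $\varpi_0=(0,0)$, $\varpi_1=(1,0)$, $\varpi_2=(1,1)$.

The special role of these three weights is classical in the theory of Lie algebras of vector fields. Severitt [24] used twisted de Rham complexes and Cartier's theorem in a similar way for automorphism groups of truncated polynomial rings.

**Lemma 5.1.** *The weight $\lambda$ is bad if and only if $\lambda^0=\varpi_i$ for some $i$ and $\Lambda^iV\otimes L(\mu)$ has a composition factor with bad highest weight.*

*Proof.* Invariant subspaces are stable under the Lie derivatives $\mathcal L_\eta$ along polynomial vector fields $\eta$. Let $\mathcal D$ be the algebra generated by these operators, with no unit adjoined. We have $g^p\mathcal L_\eta=\mathcal L_{g^p\eta}$. So an invariant subspace $U$ with $\mathcal DU=U$ is a module over $K[x^p,y^p]$. Such subspaces satisfy the ascending chain condition.

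The Lie algebra $\mathfrak{gl}(V)$ acts trivially on $L(\mu)^{\mathrm{Fr}}$. Let $h$ be the action of its first diagonal matrix unit on $L(\lambda^0)$, and put $\partial=\partial/\partial x$. Then $\mathcal L_\partial=\partial$, $\mathcal L_{x\partial}=x\partial+h$ and $\mathcal L_{x^2\partial}=x^2\partial+2xh$. Hence
$$\mathcal L_{x\partial}^2-\mathcal L_{x\partial}-\mathcal L_{x^2\partial}\mathcal L_\partial=h^2-h.$$

The eigenvalues of $h$ are $b,\dots,a+b$. So if $\lambda^0$ is none of the $\varpi_i$, the algebra $\mathcal A=\mathcal D\cap\operatorname{End}L(\lambda^0)$ is nonzero. It is stable under conjugation by $GL(V)$. Its radical is zero, because $(\operatorname{rad}\mathcal A)L(\lambda^0)$ is a proper $GL(V)$-submodule. So $\mathcal A$ has a unit. This unit commutes with $GL(V)$ and therefore equals 1. Thus $1\in\mathcal D$, and $\lambda$ is not bad.

Now let $\lambda^0=\varpi_i$, so that $\mathcal F(L(\lambda))=\Omega^i\otimes L(\mu)^{\mathrm{Fr}}$. Substitutions act on the second factor by matrices whose entries are $p$-th powers, so they commute with $d\otimes1$. We obtain a series with factors
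$$d\Omega^{i-1}\otimes L(\mu)^{\mathrm{Fr}},\qquad H^i\otimes L(\mu)^{\mathrm{Fr}},\qquad d\Omega^i\otimes L(\mu)^{\mathrm{Fr}}.$$

Forms of multidegree divisible by $p$ are closed. So the two outer factors have no components of such multidegrees. The operators $\mathcal L_{x\partial/\partial x}$ and $\mathcal L_{y\partial/\partial y}$ then give $\mathcal DU=U$ for all their invariant subspaces. Hence these factors are Noetherian.

Finally, $\gamma\otimes\mathrm{Fr}$ is an equivariant semilinear bijection from $\mathcal F(\Lambda^iV\otimes L(\mu))$ onto the middle factor. ∎

**Lemma 5.2.** a) *The weights $(p^k,p^k)$ and $(m_k,m_k)$ are bad for all $k\ge1$.*

b) *Let $\lambda\ne(1,1)$ be bad, with $\lambda_2\ge1$. Then $|\lambda|\equiv2\pmod{p-1}$, and $2m_k\le|\lambda|\le2p^k$ for some $k\ge1$.*

*Proof.* a) If $(m,m)$ is bad, then Lemma 5.1 with $i=0$ and $i=2$ shows that $(pm,pm)$ and $(pm-p+1,\,pm-p+1)$ are bad. Start from $(1,1)$, and note that $m_1=p$ and $m_{k+1}=pm_k-p+1$.

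b) By Lemma 5.1, $\lambda=\varpi_i+p\mu$, and $\Lambda^iV\otimes L(\mu)$ has a factor $L(\nu)$ with $\nu$ bad. Here $\mu\ne0$, and either $i=2$ or $\mu_2\ge1$. Hence $\nu_2\ge1$ and $|\nu|=i+|\mu|<|\lambda|$.

If $\nu=(1,1)$, these conditions force $i=0$ and $\mu=(1,1)$, so $\lambda=(p,p)$. Otherwise apply induction to $\nu$ and use the equality $|\lambda|=p|\nu|-(p-1)i$, where $0\le i\le2$. ∎

### 5.2. The theorem on the factors

**Theorem 4.** *Let $p\ge5$ and $n\ge3$. The factor $T^{(n)}/T^{(n+1)}$ of the free unital algebra of rank 2 contains a T-space that is not finitely based if and only if, for some $k\ge1$,*
$$p^k-p^{k-1}+2\le n\le2p^k\qquad\text{and}\qquad n\ne p^k-p^{k-1}+3.$$

*Proof.* Let $\mathfrak L=\bigoplus\mathfrak L_j$ be the free Lie algebra on $x,y$, and put $\mathfrak L'=[\mathfrak L,\mathfrak L]$ and $c=[x,y]$.

By [13, Theorem 2], the ideal $T^{(n)}$ has a basis consisting of the Poincaré–Birkhoff–Witt monomials with at least $n-1$ brackets in total. Therefore $\bigoplus_{n\ge1}T^{(n)}/T^{(n+1)}$, where $T^{(1)}=F_2^\#$, is the Poisson algebra $S(\mathfrak L)=\mathcal O\otimes S(\mathfrak L')$, graded by the number of brackets.

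By the Leibniz rule, a substitution acts on an element of $\mathfrak L'$ through its Jacobian matrix, up to terms with at least two factors from $\mathfrak L'$. So the number of such factors defines an invariant series in $T^{(n)}/T^{(n+1)}$. Its quotients are $\mathcal F(W_{n,t})$ for $1\le t\le n-1$, where $W_{n,t}$ is the component of $S^t(\mathfrak L')$ of degree $n-1+t$.

Thus $T^{(n)}/T^{(n+1)}$ fails to be Noetherian exactly when some $W_{n,t}$ has a composition factor $L(\lambda)$ with $\lambda$ bad.

Suppose that it has one. Then $\lambda_2\ge1$ and $n\le|\lambda|\le2n-2$. Lemma 5.2 b) gives a number $k$ with $2m_k\le|\lambda|\le 2p^k$, and hence $m_k+1\le n\le2p^k$.

Assume that $n=m_k+2$. Then $2m_k\le|\lambda|\le2m_k+2$, and the congruence modulo $p-1\ge4$ gives $|\lambda|=2m_k$. So $t=n-3$ and
$$W_{n,t}=c^{t-1}\mathfrak L_4\oplus c^{t-2}S^2(\mathfrak L_3).$$
Both summands have the character of the simple module $S^2V\otimes\det^t$. By Lemma 5.1 its highest weight is not bad, a contradiction.

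Conversely, define Lie elements
$$\ell_1=c,\qquad\ell_3=[[c,x],[c,y]],\qquad\ell_{j+1}=[\ell_j,c]\quad(j\ge3).$$
They are nonzero, since linearly independent elements of a free Lie algebra do not commute. The element $\ell_j$ spans the module $\det^j$.

Let $m+1\le n\le2m$ and $n\ne m+2$. Then $c^{2m-n}\ell_{n-m}$ has $n-1$ brackets and spans a submodule $L(m,m)$ of $W_{n,2m-n+1}$. By Lemma 5.2 a), the factor is not Noetherian if $m=m_k$ or $m=p^k$. The resulting chains are defined over the prime field.

For $k=1$ we have $m_1=p$, and this gives exactly the stated values of $n$. For $k\ge2$ we have $m_k+3\le p^k+2\le2m_k$, so the two choices of $m$ together cover all the stated values. ∎

**Corollary 3.** *Let $p\ge5$ and $n\ge4$. In rank 2, all T-spaces contained in $T^{(3)}/T^{(n)}$ are finitely based if and only if $n\le p+1$.*

For $n\le p$ the finite basis property is due to Pchelintsev [13, Theorem 6].

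**Remark.** For $p=5$, the factors $T^{(n)}/T^{(n+1)}$, $n\ge3$, that contain infinitely based T-spaces are those with
$$n=6,\ 8\text{–}10;\qquad 22,\ 24\text{–}50;\qquad 102,\ 104\text{–}250;\qquad\dots$$
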